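# A short proof of uniqueness for Maxwell's equations in a slab with partial data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pichler proved that the permittivity, conductivity and permeability of an infinite slab are determined by partial boundary data at one frequency, taken either on one face or on opposite faces. We give one short proof of both theorems. It uses one family of complex geometrical optics solutions, and only their leading term. The coefficients need only be $C^2$, and the hypotheses of reflection symmetry, agreement at the boundary and unique solvability of the direct problem are removed.

## 1. Introduction

Let $\Omega=\{(x',x_3):x'\in\mathbb R^2,\ 0<x_3<L\}$, with faces $\Gamma_1=\{x_3=L\}$ and $\Gamma_2=\{x_3=0\}$ and outer normal $\nu$. Fix $\omega>0$. A *medium* is a pair $\gamma,\mu\in C^2(\overline\Omega)$ with positive real parts, equal to constants $\varepsilon_0,\mu_0>0$ outside a compact set $B$. Here $\gamma=\varepsilon+i\sigma/\omega$. We consider solutions of
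$$\operatorname{curl}E=i\omega\mu H,\qquad \operatorname{curl}H=-i\omega\gamma E$$
that are square integrable on bounded subsets of $\Omega$.

As in [P], we assume that $k=\omega\sqrt{\varepsilon_0\mu_0}$ is not a multiple of $\pi/L$. Suppose $\nu\times E$ has compact support. Expand $E_1,E_2,H_3$ in sine series and $E_3,H_1,H_2$ in cosine series in $x_3$. The solution is *admissible* if, as $|x'|\to\infty$, the propagating modes satisfy Sommerfeld's radiation condition and the evanescent modes decay.

**Theorem 1.** *Consider two media with the same $B,\varepsilon_0,\mu_0$, and let $B\subset\{|x'|<r\}$. Let $\Sigma_{\rm in}$ be a nonempty open subset of $\partial\Omega\cap\{|x'|>r\}$. Let $\Sigma_{\rm out}$ be an open subset of $\partial\Omega$ that meets the unbounded component of $\overline\Omega\setminus B$.*

*Suppose that for every admissible solution $(E^1,H^1)$ for the first medium with $\nu\times E^1\in C_c^\infty(\Sigma_{\rm in})$, there is a solution $(E^2,H^2)$ for the second medium with*
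$$\nu\times E^2=\nu\times E^1\ \text{ on }\partial\Omega,\qquad \nu\times H^2=\nu\times H^1\ \text{ on }\Sigma_{\rm out}.$$
*Then $\gamma_1=\gamma_2$ and $\mu_1=\mu_2$.*

For $\Gamma'\subset\partial\Omega$, let $\mathcal C_{\Gamma'}$ be the set of pairs $(\nu\times E|_{\Gamma_1},\nu\times H|_{\Gamma'})$, where $(E,H)$ is admissible, $\nu\times E=0$ on $\Gamma_2$, and $\nu\times E|_{\Gamma_1}$ is compactly supported and lies in $H^{1/2}$ together with its surface divergence.

**Corollary 2.** *Let $j\in\{1,2\}$, and let $\Gamma'$ be a nonempty open subset of $\Gamma_j$ containing $B\cap\Gamma_j$. If two media have the same set $\mathcal C_{\Gamma'}$, then they have the same $\mu$, $\varepsilon$ and $\sigma$.*

*Proof.* Take $\Sigma_{\rm in}=\Gamma_1\cap\{|x'|>r\}$ and $\Sigma_{\rm out}=\Gamma'$. Since $\Gamma'$ is open and $B\cap\Gamma_j$ is compact, some point of $\Gamma'$ has larger $|x'|$ than every point of $B\cap\Gamma_j$. A ray in $\Gamma_j\setminus B$ joins that point to infinity, so Theorem 1 applies. ∎

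### Previous results

The cases $j=1,2$ of Corollary 2 contain Theorems 1.1 and 1.2 of Pichler [P]. Positivity of the coefficients is implicit there. So is the convention that $\Gamma'$ is nonempty and open, which she uses for unique continuation from $\Gamma'\setminus B$. She assumes in addition that:

- the coefficients are $C^4$ and have $C^4$ extensions that are even across a specified face;
- the two media agree to first order on $\Gamma_1$, or on both faces;
- $\Omega\cap B$ is a $C^{1,1}$ domain;
- the homogeneous direct problem has only the zero solution.

I know of no other proof of these theorems. Scalar versions are due to Li and Uhlmann [LU] and to Krupchyk, Lassas and Uhlmann [KLU].

On bounded domains, uniqueness from full data is due to Ola, Päivärinta and Somersalo [OPS]. It was simplified in [OS] and extended to $C^1$ coefficients in [CZ]. Caro, Ola and Salo [COS] treated local data using Isakov's reflection [I], and Pichler's proof imports their asymptotic computations. Caro [C] avoided those computations and allowed $C^{1,1}$ coefficients, assuming agreement to first order on the accessible boundary and zero normal derivatives on the reflecting part.

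The proofs in [COS, C, CZ, P] pair two families of complex geometrical optics (CGO) solutions. They arrive at a coupled semilinear elliptic system for the coefficients, which needs its own uniqueness argument.

### What is new

Besides removing the extra hypotheses, the proof below makes four simplifications.

1. **There is one case.** Our special solutions are perfectly conducting on *both* faces, so it does not matter where the data are measured.
2. **There is no asymptotic expansion.** We test one CGO family against an explicit scalar exponential. All amplitudes are bounded, so it is enough that the remainder tends to zero.
3. **The unknowns decouple.** The magnetic component of the resulting identity gives $\gamma_1\mu_1=\gamma_2\mu_2$ directly. The electric component then gives one linear scalar equation for $\sqrt{\gamma_1}-\sqrt{\gamma_2}$.
4. **Well-posedness is not needed.** A single approximation lemma replaces the Runge lemma and the appendix of [P].

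Borrowed ideas are credited where they are used. Apart from textbook facts on Sobolev spaces, Fredholm operators and constant-coefficient equations, we quote only classical unique continuation [Hö, Theorem 17.2.6]:

**(UC)** *If $f$ is $C^2$ on a connected open set, satisfies $|\Delta f|\le c|f|$ there, and vanishes on a nonempty open subset, then $f=0$.*

## 2. Doubling the slab

After rescaling, $L=\pi$, $\varepsilon_0=\mu_0=1$ and $\omega=k\notin\mathbb Z$. For $X=(E,H)$, Maxwell's equations read
$$AX=kMX,\qquad AX=(i\operatorname{curl}H,\,-i\operatorname{curl}E),\quad MX=(\gamma E,\mu H).\tag{1}$$
The operator $A$ is formally self-adjoint. With $\nabla\operatorname{div}$ acting on $E$ and $H$ separately,
$$(A-k)(A+k+k^{-1}\nabla\operatorname{div})=-\Delta-k^2,\tag{2}$$
and the factors commute. Hence *free solutions*, meaning solutions of $(A-k)X=0$, are real analytic.

In particular, a free solution in a half-ball vanishes if both tangential traces vanish on the flat side. Indeed, its extension by zero is a free solution in the ball.

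Let $\widetilde\Omega=\mathbb R^2\times\mathbb T$, where $\mathbb T=\mathbb R/2\pi\mathbb Z$, and extend $\gamma,\mu$ evenly in $x_3$. The extensions are Lipschitz, and $C^2$ up to $\partial\Omega$ from each side. Put $C_t=\{x\in\widetilde\Omega:|x'|<t\}$. Fix $r'<r$ with $B\subset\{|x'|<r'\}$, and set $K=\overline{C_{r'}}$.

With $P=\operatorname{diag}(1,1,-1)$, the reflection
$$X^\sharp(x)=\big(-PE(Px),\,PH(Px)\big)$$
commutes with $A$, $M$ and $\nabla\operatorname{div}$. Call $X$ *symmetric* if $X^\sharp=X$. We always extend fields from $\Omega$ to $\widetilde\Omega$ symmetrically.

In this extension the tangential part of $H$ has no jump across $\partial\Omega$, and that of $E$ jumps by twice its trace. So a solution in $\Omega$ extends as a solution across any open part of $\partial\Omega$ where $\nu\times E=0$. Conversely, a symmetric field with $X,AX\in L^2_{\rm loc}(\widetilde\Omega)$ has $\nu\times E=0$.

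Second derivatives of the extended coefficients may contain surface measures. We therefore use the measure
$$\lambda=dx'\otimes\lambda_0,\qquad \lambda_0=dx_3+\delta_0+\delta_\pi .$$
By the trace theorem, $H^1_{\rm loc}$ embeds continuously in $L^2_{\rm loc}(\lambda)$. A *potential* will mean $\lambda$ times a bounded matrix function supported in $K$.

## 3. A second-order system

We use Kravchenko's quaternionic form of Maxwell's equations [Kr]. It gives a quick derivation of the factorization in [OS, COS]. For constant $\mu$, the reduction to a second-order system goes back to Colton and Päivärinta [CP].

Identify $u\in\mathbb C^3$ with the matrix $\sum u_js_j$, where $s_1,s_2,s_3$ are the Pauli matrices. Then
$$uv=u\cdot v+i\,u\times v,$$
where dot products are bilinear. The operator $D=\sum s_j\partial_j$ satisfies $D^2=\Delta$, and $Du=\operatorname{div}u+i\operatorname{curl}u$ for vector fields. Using principal square roots, put
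$$a=\sqrt\gamma,\quad b=\sqrt\mu,\quad \alpha=\nabla a/a,\quad\beta=\nabla b/b,\quad\kappa=kab .$$
On pairs of $2\times2$ matrices define
$$W(u,v)=(u\alpha+\kappa v,\ v\beta-\kappa u).$$
Outside $K$ this equals $W_0(u,v)=(kv,-ku)$, and $W_0^2=-k^2$.

For $Y=(aE,bH)$, the two components of $(D+W)Y$ are
$$a^{-1}\operatorname{div}(\gamma E)+ia(\operatorname{curl}E-ik\mu H),\qquad b^{-1}\operatorname{div}(\mu H)+ib(\operatorname{curl}H+ik\gamma E).$$
The curl equations imply that both divergences vanish. So (1) is equivalent to $(D+W)Y=0$ for a pair of *vector* fields $Y$. We call such a $Y$ a *Maxwell field*.

Since $D$ is elliptic and $W$ is bounded, $L^2_{\rm loc}$ solutions of $(D\pm W)Y=0$ lie in $H^1_{\rm loc}$. The interior estimate and the trace theorem give, for solutions in $C_r$,
$$\|Y\|_{L^2(K,\lambda)}\lesssim\|Y\|_{L^2(C_r)}.\tag{3}$$

**Lemma 3.** *There are potentials $Q,Q'$ such that, on $H^1_{\rm loc}$,*
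$$(D-W)(D+W)=\Delta+k^2+Q,\qquad (D+W)(D-W)=\Delta+k^2+Q'.$$
*Moreover, $Q$ maps pairs of vectors to pairs of vectors:*
$$Q\begin{pmatrix}u\\ v\end{pmatrix}=\begin{pmatrix}(\kappa^2-k^2-\operatorname{div}\alpha-\alpha\cdot\alpha)u+2(u\cdot\nabla)\alpha+2i\nabla\kappa\times v\\[2pt] (\kappa^2-k^2-\operatorname{div}\beta-\beta\cdot\beta)v+2(v\cdot\nabla)\beta-2i\nabla\kappa\times u\end{pmatrix}.\tag{4}$$

*Proof.* The operator $W$ multiplies on the right, so it commutes with left multiplication by $s_j$. Hence
$$(D\mp W)(D\pm W)=\Delta\pm\sum_j s_j(\partial_jW)-W^2 .$$
Here $W$ is piecewise $C^1$, with jumps only on $\partial\Omega$. So $\partial_jW$ is a potential, and the product rule holds on $H^1_{\rm loc}$ by integration by parts on each side. Also $W^2+k^2$ is bounded and vanishes outside $K$. This proves the first claim.

Since $\kappa(\alpha+\beta)=\nabla\kappa$, the first component of $Q(u,v)$ is
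$$\sum_j s_ju\,\partial_j\alpha+(\nabla\kappa)v-v\,\nabla\kappa+(\kappa^2-k^2-\alpha\cdot\alpha)u .$$
For vectors, $s_ju=2u_j-us_j$ and $(\nabla\kappa)v-v\nabla\kappa=2i\nabla\kappa\times v$. Also $D\alpha=\operatorname{div}\alpha$, because $\alpha$ is a gradient. This gives the first row of (4). The second follows on replacing $(u,v,\alpha,\beta,\kappa)$ by $(v,u,\beta,\alpha,-\kappa)$. ∎

## 4. Exponentially growing solutions

We use Hähner's shifted lattice [Hä]. For CGO solutions with surface potentials in $\mathbb R^n$, see [CG].

For $\tau\ge1$, call a function $\psi$ on $\widetilde\Omega$ *quasi-periodic* if $e^{-\tau x_1}\psi$ changes sign under $x_1\mapsto x_1+4r$ and is invariant under $x_2\mapsto x_2+4r$. In this section, coefficients and potentials are extended periodically from the cell $(-2r,2r)^2\times\mathbb T$. Fields and sources supported in $K$ are extended quasi-periodically. Put
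$$\|F\|_\tau=\|e^{-\tau x_1}F\|_{L^2(K,\lambda)}.$$
Constants in $\lesssim$ do not depend on $\tau$.

**Lemma 4.** *Let $V$ be a potential and let $\tau$ be large. For each $F\in L^2(K,\lambda)$, the equation $(\Delta+k^2+V)\psi=F\lambda$ has exactly one quasi-periodic solution $\psi\in H^1_{\rm loc}$. It satisfies*
$$\|\psi\|_\tau\lesssim\tau^{-1/2}\|F\|_\tau .$$

*Proof.* First let $V=0$. Expand $e^{-\tau x_1}\psi$ in the functions $e^{il\cdot x}$, where
$$l=(l',l_3)\in\tfrac{\pi}{2r}(\mathbb Z+\tfrac12)\times\tfrac{\pi}{2r}\mathbb Z\times\mathbb Z .$$
Then $\Delta+k^2$ acts by the multiplier
$$m(l)=\tau^2+k^2-|l|^2+2i\tau l_1 .$$
We have $|\operatorname{Im}m|\ge\pi\tau/(2r)$, and $|m(l)|\sim|l|^2$ as $l\to\infty$. So $\Delta+k^2$ is an isomorphism between the quasi-periodic spaces $H^1$ and $H^{-1}$. The latter contains $F\lambda$, by the trace theorem. Call the solution $\psi=G_\tau F$.

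Fix $l'$, and put $t=\max(\tau^2+k^2-|l'|^2,0)^{1/2}$. Then $|\operatorname{Re}m(l)|\ge(|l_3|-t)^2$. Hence, uniformly in $l'$,
$$\sum_{l_3\in\mathbb Z}\frac1{|m(l)|}\lesssim\sum_{l_3\in\mathbb Z}\frac1{\tau+(|l_3|-t)^2}\lesssim\tau^{-1/2}.$$
The horizontal Fourier coefficients of $e^{-\tau x_1}\psi$ and $e^{-\tau x_1}F$ are related by
$$\psi_{l'}(x_3)=\frac1{2\pi}\sum_{l_3}\frac1{m(l)}\int_{\mathbb T}e^{il_3(x_3-y)}F_{l'}(y)\,d\lambda_0(y).$$
Since $\lambda_0$ is finite, $\sup|\psi_{l'}|\lesssim\tau^{-1/2}\|F_{l'}\|_{L^2(\lambda_0)}$. Square, integrate against $\lambda_0$ and sum over $l'$. This gives the estimate for $V=0$.

If $V=g\lambda$, the equation is $\psi=G_\tau(F-g\psi)$. For large $\tau$ this is a contraction in $\|\cdot\|_\tau$. Its fixed point determines $\psi$ on $K$, and the equation then determines $\psi$ everywhere. ∎

Let $\theta=(1,0,0)$. For large $\eta\in\{0\}\times\mathbb R\times\mathbb Z$, set $\tau=(|\eta|^2-k^2)^{1/2}$, $\zeta=\tau\theta+i\eta$, and
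$$Y^0=e^{\zeta\cdot x}(u_0,v_0),\qquad u_0=\theta+\frac{i\tau\eta}{|\eta|^2},\qquad v_0=\frac{k\,\eta\times\theta}{|\eta|^2}.\tag{5}$$
Then $\zeta\times u_0=ikv_0$ and $\zeta\times v_0=-iku_0$, so $(D+W_0)Y^0=0$. Note that $u_0$ is bounded and $v_0\to0$ as $|\eta|\to\infty$.

**Lemma 5.** *For large $|\eta|$ there is a Maxwell field $Y$ in $C_{2r}$ with $\|Y-Y^0\|_\tau\lesssim\tau^{-1/2}$.*

*Proof.* Apply Lemma 4 to the $6\times6$ potential (4). It gives a quasi-periodic pair of vector fields $\psi$ with
$$(\Delta+k^2+Q)\psi=-QY^0,\qquad\|\psi\|_\tau\lesssim\tau^{-1/2}.$$
Put $Y=Y^0+\psi$ in the cell. There $(D+W)Y$ equals
$$Z=(D+W)\psi+(W-W_0)Y^0 .$$
The last term is supported in $K$, so this formula defines a quasi-periodic $Z\in L^2_{\rm loc}$.

Inside the cell, $(D-W)Z=(\Delta+k^2+Q)Y=0$. Near its lateral faces, $(D-W)Z=(\Delta+k^2)\psi=0$. Thus $(D-W)Z=0$ everywhere. It follows that $Z\in H^1_{\rm loc}$ and $(\Delta+k^2+Q')Z=0$. Uniqueness in Lemma 4 gives $Z=0$. ∎

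## 5. Approximation by admissible solutions

We return to the original coefficients on $\widetilde\Omega$. The duality in Step 2 below is the usual Runge argument, as in [LU, KLU, P].

**Lemma 6.** *Let $X\in L^2(C_{2r})$ be a symmetric solution of (1) in $C_{2r}$. Then $X$ is a limit in $L^2(C_r)$ of admissible solutions with $\nu\times E\in C_c^\infty(\Sigma_{\rm in})$.*

*Proof.* Let $G$ be the outgoing inverse of $-\Delta-k^2$ on $\widetilde\Omega$. On the $n$th Fourier mode in $x_3$, it is convolution with $\frac i4H_0^{(1)}(\sqrt{k^2-n^2}\,|x'|)$ if $|n|<k$, and the Fourier multiplier $(|\xi'|^2+n^2-k^2)^{-1}$ if $|n|>k$. It maps $L^2_{\rm comp}$ to $L^2_{\rm loc}$, and hence to $H^2_{\rm loc}$. Put
$$R=(A+k+k^{-1}\nabla\operatorname{div})G:\ L^2_{\rm comp}\to L^2_{\rm loc}.$$
The formal adjoint $R^*$ is given by the same formula with the kernel of $G$ conjugated. Both operators commute with $\sharp$, and both are right inverses of $A-k$ by (2). For symmetric $J$, the field $RJ$ satisfies the radiation conditions and has $\nu\times E=0$ on $\partial\Omega$.

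Let $\mathcal L$ be the space of symmetric fields in $L^2(C_r)$, extended by zero. Define $T:\mathcal L\to\mathcal L$ by
$$TV=V-kR(M-1)V\big|_{C_r}.$$

*Step 1: $T$ is Fredholm.* We have $(1-\Delta)\big(G-(1-\Delta)^{-1}\big)=(1+k^2)G$, so $G-(1-\Delta)^{-1}$ maps into $H^4_{\rm loc}$. By Rellich's theorem, $T$ is therefore a compact perturbation of $I+\Pi(M-1)$, where $\Pi$ is the compression of $-\nabla\operatorname{div}(1-\Delta)^{-1}$ to $\mathcal L$.

The symbol $\xi\xi^T/(1+|\xi|^2)$ shows that $0\le\Pi\le I$, so $\|2\Pi-I\|\le1$. As in Eyre and Milton [EM], write
$$I+\Pi(M-1)=\Big(I+(2\Pi-I)\frac{M-1}{M+1}\Big)\frac{M+1}2 .$$
Since $\gamma$ and $\mu$ have positive real parts, $\|(M-1)/(M+1)\|<1$. So this operator is invertible, and $T$ is Fredholm.

*Step 2: approximation of $TX$.* Take a small ball $N$ centred on $\Sigma_{\rm in}$, contained in $\{|x'|>r\}$, with $N\cap\partial\Omega\subset\Sigma_{\rm in}$. For $\Phi\in C_c^\infty(N;\mathbb C^6)$, restrict $\Phi$ and $\Psi=(A-k)\Phi$ to $\Omega$, extend both symmetrically, and put
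$$X_\Phi=\Phi-R\Psi .$$
This is an admissible free solution in $\Omega$ with $\nu\times E\in C_c^\infty(\Sigma_{\rm in})$. Let $\mathcal F\subset\mathcal L$ be the space of restrictions of these fields. We claim that $TX\in\overline{\mathcal F}$.

Let $J\in\mathcal L$ be orthogonal to $\mathcal F$, and put $U=R^*J$. For all $\Phi$,
$$0=\langle X_\Phi,J\rangle=-2\int_\Omega(A-k)\Phi\cdot\overline U\,dx .$$
Thus $1_\Omega U$ is a free solution in $N$. It vanishes on half of $N$, hence on all of $N$. Since $U$ is analytic on the connected set $\widetilde\Omega\setminus\overline{C_r}$, it vanishes there.

Now $TX$ is the restriction of $X^0=X-kR(M-1)X$, which is a free solution in $C_{2r}$. As $U$ has compact support in $C_{2r}$,
$$\langle TX,J\rangle=\langle X^0,(A-k)U\rangle=0 .$$
This proves the claim.

*Step 3: approximation of $X$.* Choose $F_j\in\mathcal F$ with $F_j\to TX$. Let $\Lambda$ be the quotient map onto the finite-dimensional space $\mathcal L/\operatorname{ran}T$, and let $S:\Lambda(\mathcal F)\to\mathcal F$ be a linear right inverse of $\Lambda$. Since $\Lambda F_j\to0$, we may replace $F_j$ by $F_j-S\Lambda F_j$. So we may assume $F_j\in\operatorname{ran}T$.

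The open mapping theorem gives $V_j\to X$ in $\mathcal L$ with $TV_j=F_j$. Write $F_j=X_{\Phi_j}|_{C_r}$, and set
$$X_j=X_{\Phi_j}+kR(M-1)V_j .$$
Then $X_j=V_j$ in $C_r$, so $(A-k)X_j=k(M-1)X_j$ in $\Omega$. These are the required solutions. ∎

## 6. Proof of Theorem 1

Write $[f]=f_1-f_2$ for the difference of a quantity between the two media. Fix $\xi=(\xi',\xi_3)\in\mathbb R^2\times\mathbb Z$ with $\xi'\ne0$. Rotate coordinates about the vertical axis so that $\xi=(0,\xi_2,\xi_3)$.

For integers $n\to\infty$, define $\eta=(0,\eta_2,n)$ by $2\eta\cdot\xi=|\xi|^2$, and let $\tau$ and $Y^0$ be as in (5). Then $\tau\to\infty$, and $\eta/|\eta|$ tends to a unit vector $\eta_\infty$ orthogonal to $\theta$ and $\xi$. So $u_0\to p:=\theta+i\eta_\infty$, and
$$\theta\cdot p=1,\qquad \xi\cdot p=0,\qquad \xi\times p\neq0 .$$
The last holds because $\operatorname{Re}(\xi\times p)=\xi\times\theta$. Since $|\xi-\eta|=|\eta|$, the function
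$$\varphi=e^{-\tau x_1+i(\xi-\eta)\cdot x}$$
solves $(\Delta+k^2)\varphi=0$ on $\widetilde\Omega$.

**Choice of solution.** Let $Y$ be the field of Lemma 5 for the first medium. Then $Y+Y^\sharp$ is a symmetric Maxwell field in $C_{2r}$. By Lemma 6 and (3), for each large $n$ there is an admissible solution $X^1$, with $\nu\times E^1\in C_c^\infty(\Sigma_{\rm in})$, whose Maxwell field satisfies $\|Y^1-Y-Y^\sharp\|_\tau\le1/n$. Thus
$$\varphi Y^1=e^{i\xi\cdot x}(p_n,0)+o(1)\ \text{ in }L^2(K,\lambda),\qquad p_n:=p-e^{-2inx_3}Pp .\tag{6}$$
In particular, $\|Y^1\|_\tau$ is bounded.

**Use of the data.** We compare two solutions that agree outside the inhomogeneity, an idea that goes back to Sylvester and Uhlmann [SU]. Let $X^2$ be the solution for the second medium given by the hypothesis, and let $Y^2$ be its Maxwell field.

The difference $X^2-X^1$ is a free solution in $\Omega\setminus B$, and both its tangential traces vanish on $\Sigma_{\rm out}$. By Section 2 it vanishes in a half-ball in the unbounded component of $\Omega\setminus B$. By analyticity it vanishes in that whole component. Hence $w=Y^2-Y^1$ is supported in $K$.

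Both $\nu\times E^j$ vanish for $|x'|<r$, so $Y^j$ is a Maxwell field for the $j$th medium in all of $C_r$. Therefore $w\in H^1$, and Lemma 3 gives
$$(\Delta+k^2+Q_2)w=[Q]Y^1 .$$
Lemma 4, applied to the quasi-periodic extension of $w$, gives $\|w\|_\tau\lesssim\tau^{-1/2}$. Testing the equation against $\varphi$, we get
$$\int\varphi\,[Q]Y^1=\int\varphi\,Q_2w=O(\tau^{-1/2}).$$
All integrals here and below are over $\widetilde\Omega$. By (6),
$$\lim_{n\to\infty}\int e^{i\xi\cdot x}\,[Q]\begin{pmatrix}p_n\\0\end{pmatrix}=0 .\tag{7}$$

**The magnetic component.** By (4), the second row of (7) says
$$\int e^{i\xi\cdot x}\,\nabla[\kappa]\times p_n\,dx\to0 .$$
Since $[\kappa]$ is Lipschitz with compact support, the Riemann–Lebesgue lemma lets us replace $p_n$ by $p$. Integration by parts gives
$$(\xi\times p)\int e^{i\xi\cdot x}[\kappa]\,dx=0 .$$
So the Fourier transform of $[\kappa]$ vanishes at every $\xi\in\mathbb R^2\times\mathbb Z$ with $\xi'\neq0$, and by continuity at every $\xi$. Hence $\kappa_1=\kappa_2$.

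**The electric component.** Take the dot product of the first row of (7) with $\theta$:
$$-\int e^{i\xi\cdot x}(1-e^{-2inx_3})\,[\operatorname{div}\alpha+\alpha\cdot\alpha]+2\int e^{i\xi\cdot x}\,p_n\cdot\nabla[\theta\cdot\alpha]\ \longrightarrow\ 0 .$$
The tangential derivative $\theta\cdot\alpha=\partial_1a/a$ has no jump across $\partial\Omega$, so it is Lipschitz. As before, the second integral tends to
$$-i(\xi\cdot p)\int e^{i\xi\cdot x}[\theta\cdot\alpha]\,dx=0 .$$

In the first integral, $1-e^{-2inx_3}$ vanishes on $\partial\Omega$, so the surface part of $\operatorname{div}\alpha$ contributes nothing. Off $\partial\Omega$, the expression $\operatorname{div}\alpha+\alpha\cdot\alpha$ equals the bounded function $q=\Delta a/a$. The Riemann–Lebesgue lemma now gives $\int e^{i\xi\cdot x}[q]\,dx=0$. Hence $q_1=q_2$ in $\Omega$.

**Conclusion.** The function $f=a_1-a_2$ satisfies $\Delta f=q_1f$ in $\Omega$ and vanishes for $|x'|>r$. By (UC), $a_1=a_2$. Since $b=\kappa/(ka)$, also $b_1=b_2$. Thus $\gamma_1=\gamma_2$ and $\mu_1=\mu_2$. ∎
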